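\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Zeros of an Agent Determine Its Regret\\ in Unknown Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent moves in continuous time among convex costs and constraints that change arbitrarily and are sensed only at its current location. If the agent can choose its velocity freely, a saddle point controller is known to keep regret bounded while the accumulated value of the constraints, or fit, is $O(\sqrt T)$. This paper determines the optimal regret of agents with arbitrary linear dynamics and bounded state and input. It is of order $\sqrt T$ if the agent has a zero in the open right half plane. Otherwise it is of order $T^{(\kappa-1)/(2\kappa-1)}$, where $\kappa$ is the largest multiplicity of a zero on the imaginary axis or at infinity. In particular, a point mass with bounded acceleration has minimax regret of order $T^{1/3}$. For every agent, a single controller attains the optimal regret at all horizons with fit $O(\log T)$, even if slack is not allowed to offset violations. Finally, an agent with bounded speed can keep both regret and fit bounded if and only if it moves in at most three dimensions.
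\end{abstract}

\section{Introduction}

This paper concerns an agent with inertia and limited actuators that operates in an environment it does not know. The environment consists of a convex cost and convex constraints that vary arbitrarily with time. Paternain and Ribeiro \cite{PR} posed this problem in continuous time. They measured performance by regret, the accumulated cost in excess of that of the best fixed feasible action, and by fit, the accumulated value of the constraints. They proved that an online saddle point controller has bounded regret and $O(\sqrt T)$ fit over a horizon $T$. Their agent has no dynamics. Its velocity is set by the controller and scales with multipliers for which no uniform bound is given when a cost is present. They name second order dynamics as a subject for future work, and their results leave open whether a growing fit is the necessary price of optimality.

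The first question lies between two known rates. Minimax regret is of order $\sqrt T$ in discrete time \cite{Zinkevich,ABRT} and is bounded in continuous time \cite{Sorin,KM,PR}. A physical agent observes continuously but cannot react at once, so it belongs to neither case. One line of work explains bounded regret as a passivity property of the learning dynamics \cite{CP,APS,AS}, and the saddle point controller has been extended to a class of linear agents with no prescribed limits on state or input \cite{Yu}. A second line, online control, allows general linear plants. It obtains regret of order $\sqrt T$, up to logarithms, in discrete time \cite{Agarwal,Hebbar} and in continuous time \cite{Li}, with disturbances and with benchmarks that differ from ours. We are not aware of a result that identifies how the growth rate of the regret depends on the dynamics.

The second question has been studied mostly in discrete time and without dynamics, starting from \cite{Mahdavi}. For adversarial constraints and $O(\sqrt T)$ regret, the best bounds on accumulated violation that we know of are $O(\sqrt T\log T)$ independently of the dimension \cite{SV}, $O(\sqrt T)$ in fixed dimension \cite{SS,SC}, and $O(T^{1/3})$ in the plane \cite{BMV}.

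The main contribution of this paper is to find the minimax regret of every linear agent that can hold each of its actions at rest. Let $\kappa$ be the largest multiplicity of a zero of the agent on the imaginary axis or at infinity, with $\kappa=\infty$ if there is a zero in the open right half plane (Section \ref{sec:model}). We prove that the minimax regret is
\begin{equation}\label{eq:alpha}
\Theta(T^{\alpha}),\qquad \alpha=\frac{\kappa-1}{2\kappa-1},
\end{equation}
where $\alpha=1/2$ for $\kappa=\infty$. The possible exponents are thus $0,\frac13,\frac25,\frac37,\dots$ and $\frac12$. The constant regret of continuous time and the $\sqrt T$ regret of discrete time are the two ends of this sequence. That zeros limit tracking and disturbance rejection is classical \cite{SBG}, and \eqref{eq:alpha} is the corresponding limit for online learning.

We start with environments that have no constraints (Section \ref{sec:unconstrained}). The lower bound uses a random cost tuned to a complex frequency at which the agent can barely respond (Theorem \ref{thm:lower}). The matching upper bound passes a gradient flow through a filter that shares the zeros of the agent and is nearly positive real (Theorem \ref{thm:linear}).

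We then add constraints (Section \ref{sec:constrained}). For every agent we construct a controller that respects the physical limits, does not know $T$, and has $O(T^\alpha)$ regret together with $O(\log T)$ accumulated violation (Theorems \ref{thm:weighted} and \ref{thm:main}). For the agent of \cite{PR}, this lowers the fit from $\sqrt T$ to $\log T$ while also imposing a speed limit. Some growth is unavoidable in four or more dimensions (Theorem \ref{thm:fitlower}), whereas in at most three dimensions a speed limited agent can keep both quantities bounded (Theorem \ref{thm:three}). Concluding remarks are in Section \ref{sec:conclusion}.

\medskip\noindent{\bf Notation.} Vector norms are Euclidean and matrix norms are induced. The projection on a convex set $K$ is $P_K$. We write $a\lesssim b$ for $a\le cb$, and $a\asymp b$ if also $b\lesssim a$. The positive constants $c,c'$ may change between lines. They depend only on the agent and on the parameters $\eta$ and $\beta$ where these appear. The ring of real proper rational functions without poles in $\re s\ge0$ is $\cS$. A transfer function $k$ and its impulse response share a symbol, $*$ is convolution on $[0,\infty)$, and $\|k\|_a$ is the total variation of the measure $e^{at}k(t)\,dt$, including any impulse at zero. This norm is submultiplicative. We set $\eps^{1/\alpha}=0$ and $\eps^{-1/\alpha}=\infty$ when $\alpha=0$.

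\section{Agents, viability and zeros}\label{sec:model}

The agent has state $z$, input $u$ and action $x\in\R^n$, related by
\begin{equation}\label{eq:agent}
\dot z=Az+Bu,\qquad x=Cz,\qquad z(0)=0 .
\end{equation}
A solution $\zeta=(z,u)$ of the differential equation is called a motion. Limits on position, speed, force and the like are expressed by requiring $\zeta(t)\in\Omega$ for almost all $t$. The agent is compared with the fixed actions in a set $X$, and we assume that it can hold each of them with some room to spare.

\begin{assumption}\label{as:agent}
The pair $(A,B)$ is controllable and $\Omega$ is bounded. The set $X\subset\R^n$ is compact and convex and contains a ball of radius $r>0$ around the origin. There is a matrix $E$, with blocks $E_z$ and $E_u$, such that $AE_z+BE_u=0$, $CE_z=I$, and $EX$ lies in the interior of $\Omega$.
\end{assumption}

Let $D=\max_{x\in X}\|x\|$. We call a motion \emph{$\eta$-close} if $\dist(\zeta(t),EX)\le\eta$ for almost all $t$. For small $\eta$, such motions remain in $\Omega$. The environment consists of a cost $f_0(t,x)$ and constraints $f_1(t,x),\dots,f_m(t,x)$.

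\begin{assumption}\label{as:env}
Each of $f_0,\dots,f_m$ is locally integrable in $t$, and is convex and $1$-Lipschitz in $x\in\R^n$.
\end{assumption}

The Lipschitz constant is a normalization. Both assumptions are in force throughout the paper.

\subsection{Regret and fit}

Let $\varphi(t,x)=\max\{0,f_1(t,x),\dots,f_m(t,x)\}$. As in \cite{PR}, an action $\bar x\in X$ is \emph{feasible} over the horizon $T$ if $\varphi(t,\bar x)=0$ for all $t\in[0,T]$, and the environment is \emph{viable} if such an action exists. Only viable environments are considered. Define
\begin{align}
\cR_T(\bar x)&=\int_0^T \big[f_0(t,x(t))-f_0(t,\bar x)\big]\,dt,\\
\cF_T^+&=\int_0^T\varphi(t,x(t))\,dt .
\end{align}
The regret $\cR_T$ is the maximum of $\cR_T(\bar x)$ over feasible $\bar x$. We call $\cF_T^+$ the \emph{hard fit}. It gives no credit for slack, so it bounds every component of the fit $\int_0^Tf_i(t,x(t))\,dt$ and of the saturated fit of \cite{PR}. A controller is \emph{strongly optimal} if $\cR_T$ is bounded above uniformly over horizons and viable environments, and \emph{strongly feasible} if the same holds for $\cF_T^+$.

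A controller is a causal rule for choosing $u$. It is \emph{admissible} if it keeps $\zeta$ in $\Omega$. The controllers that we construct are deterministic and observe only the value $\varphi_t=\varphi(t,x(t))$ and subgradients
\begin{equation}
g_0(t)\in\partial_x f_0(t,x(t)),\qquad g(t)\in\partial_x\varphi(t,x(t)).
\end{equation}
Our lower bounds also apply to controllers that see the entire functions $f_i(\tau,\cdot)$ for all $\tau\le t$.

\begin{remark}[\bf Closed loop solutions]
The upper bounds hold along every closed loop trajectory, for any measurable choice of subgradients. They therefore cover environments that react to the agent. Trajectories exist because our controllers switch finitely often in bounded time. Between switches the loop is a finite dimensional differential inclusion that is affine in the subgradients, to which the standard existence theorem applies \cite[\S7]{Filippov}.
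\end{remark}

\subsection{Zeros of the agent}

Choose $F$ so that $A_F=A+BF$ is Hurwitz and let
\begin{equation}
G(s)=C(sI-A_F)^{-1}B .
\end{equation}
Assumption \ref{as:agent} gives $G(0)(E_u-FE_z)=I$, so $G$ has rank $n$. Since $\cS$ is a Euclidean domain, $G$ has a Smith form \cite[Ch.~2 and App.~B]{Vid}. That is,
\begin{equation}\label{eq:smith}
G=U\,[\operatorname{diag}(\delta_1,\dots,\delta_n)\ \ 0]\,V,
\end{equation}
where $U$, $V$ and their inverses have entries in $\cS$, and each $\delta_i\in\cS$ divides the next. Write $\delta=\delta_n$. Elements of $\cS$ are bounded on $\re s\ge0$, so on this half plane
\begin{equation}\label{eq:gain}
\min_{w\in\mathbb{C}^n,\ \|w\|=1}\|G(s)^Tw\|\asymp|\delta(s)| .
\end{equation}
In particular $\delta(0)\ne0$ and $\delta(\infty)=0$.

\begin{definition}[\bf Order of an agent]
The order $\kappa$ is $\infty$ if $\delta$ has a zero with $\re s>0$. Otherwise it is the largest multiplicity of a zero of $\delta$ on the imaginary axis or at infinity. The exponent $\alpha$ is given by \eqref{eq:alpha}.
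\end{definition}

Changing $F$ multiplies $G$ on the right by a matrix that is invertible over $\cS$, so $\kappa$ does not depend on $F$. With one input and one action, the zeros in question are the usual zeros of the plant, and the multiplicity at infinity is the relative degree. For square systems, $\kappa=1$ says that the agent has relative degree one and is weakly minimum phase. This is the familiar condition for feedback equivalence to a passive system \cite{BIW}.

\subsection{Examples}

Table \ref{tab} lists some agents. Its fourth row shows that the relative degree, which is one there, does not by itself determine the regret. The model also covers nonlinear agents that feedback and a change of coordinates turn into \eqref{eq:agent}, because $\Omega$ need not be convex or a product set. For instance, a fully actuated arm with bounded position, velocity and torque is a double integrator with a curved set $\Omega$. It has $\kappa=2$ if it can stand still anywhere in $X$ strictly within its limits.

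\begin{table}[t]
\caption{Minimax regret of some agents with bounded state and input.}\label{tab}
\centering
\begin{tabular}{lcc}
\hline
Agent & $\kappa$ & Regret\\ \hline
Bounded speed, $\dot x=u$ & $1$ & $\Theta(1)$\\
Point mass, $\ddot x=u$ & $2$ & $\Theta(T^{1/3})$\\
Chain of integrators, $x^{(k)}=u$ & $k$ & $\Theta(T^{(k-1)/(2k-1)})$\\
$G(s)=(s^2+1)^3/(s+1)^7$ & $3$ & $\Theta(T^{2/5})$\\
Cart under a linearized inverted pendulum & $\infty$ & $\Theta(T^{1/2})$\\ \hline
\end{tabular}
\end{table}

\section{Unconstrained regret of agents with dynamics}\label{sec:unconstrained}

Suppose that a linear cost changes sign at random about every $\tau$ units of time. The best fixed action then gains about $\sqrt{\tau T}$. A point mass moves only about $\tau^2$ before the sign changes, so it gains about $\tau^2T$. The difference is largest for $\tau\asymp T^{-1/3}$, where it is of order $T^{1/3}$. The first theorem makes this rigorous and extends it to zeros at any location. It is a frequency dependent version of the random sign argument used in discrete time; see, e.g., \cite{ABRT}.

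\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
For every sufficiently large $T$ there is a random environment, drawn in advance, with linear costs and no constraints, in which every admissible controller, possibly randomized, has $\E\,\cR_T\ge c\,T^\alpha$.
\end{theorem}

\begin{proof}
Since $\Omega$ is bounded, so is $\dot x$. Hence $\|x(t)\|\le r/2$ up to some fixed time $t_0>0$. The cost that equals minus the first coordinate of $x$ on $[0,t_0]$ and zero afterwards gives $\cR_T\ge rt_0/2$. This settles the case $\kappa=1$.

Let $\kappa\ge2$. Fix $s=\sigma+\ii\omega$ with $\sigma>0$, and a minimizer $w$ in \eqref{eq:gain}, chosen real if $s$ is real. Let $\xi(t)\in\{-1,1\}$ change sign at the events of a Poisson process of rate $\sigma/2$. Set $f_0(t,x)=g_0(t)^Tx$, where
\begin{equation}
g_0(t)=\xi(t)\re(e^{-\ii\omega t}w).
\end{equation}
Because $X$ contains a ball of radius $r$,
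\begin{equation}\label{eq:split}
\cR_T\ge\int_0^Tg_0^Tx\,dt+r\Big\|\int_0^Tg_0\,dt\Big\| .
\end{equation}

Consider the first term. We have $x=G*v$, where $v=u-Fz$ is bounded and causal. Given the history up to time $\tau$ and the randomness of the controller, the mean of $\xi(\tau+t)$ is $\xi(\tau)e^{-\sigma t}$. By Fubini's theorem, the expectation of the first term is the real part of
\begin{equation}
\E\int_0^T\!\xi(\tau)e^{-\ii\omega\tau}w^T\Big[\int_0^{T-\tau}\!\!e^{-st}G(t)\,dt\Big]v(\tau)\,d\tau .
\end{equation}
The bracket differs from the transfer function at $s$ by at most $\int_{T-\tau}^\infty\|G(t)\|\,dt$. The integral of this error over $\tau$ is at most $\int_0^\infty t\|G(t)\|\,dt<\infty$. By \eqref{eq:gain},
\begin{equation}\label{eq:agentgain}
\Big|\E\int_0^Tg_0^Tx\,dt\Big|\lesssim 1+T|\delta(s)| .
\end{equation}

For the second term, note that
\[
Y(t)=\xi(t)e^{-\ii\omega t}-\xi(0)+s\int_0^t\xi(\tau)e^{-\ii\omega\tau}d\tau
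\]
is a compensated jump martingale. Put $\tilde w=w|s|/s$ and $Z=\re(\tilde wY(T))$. Then $|s|\int_0^Tg_0\,dt$ is within distance $2$ of $Z$. A change of sign at time $t$ makes $\re(\tilde wY)$ jump by a vector of norm $2\|\re(\tilde we^{-\ii\omega t})\|\le2$. Assume that $\sigma T\ge1$, and that $\omega=0$ or $|\omega|T\ge2$. Then
\begin{equation}
\E\|Z\|^2=2\sigma\int_0^T\|\re(\tilde we^{-\ii\omega t})\|^2dt\ge\sigma T/2 .
\end{equation}
Indeed, the integrand is $1$ if $\omega=0$, and in general it equals $\frac12+\frac12\re(\tilde w^T\tilde we^{-2\ii\omega t})$. By the Burkholder--Davis--Gundy inequality, $\E\|Z\|^4$ is at most a constant times the second moment of the number of sign changes, so $\E\|Z\|^4\lesssim(\sigma T)^2$. H\"older's inequality gives
\[
\E\|Z\|\ge(\E\|Z\|^2)^{3/2}(\E\|Z\|^4)^{-1/2}\ge c\sqrt{\sigma T}.
\]
Combine this with \eqref{eq:split} and \eqref{eq:agentgain}. As long as $|s|$ is bounded away from zero,
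\begin{equation}\label{eq:master}
\E\,\cR_T\ge c\,\frac{\sqrt{\sigma T}}{|s|}-c'\,T|\delta(s)|-c' .
\end{equation}

It remains to choose $s$. If $\kappa=\infty$, take a zero of $\delta$ with positive real part, which gives $\E\,\cR_T\ge c\sqrt T-c'$. If $\kappa<\infty$, put $\tau=aT^{-1/(2\kappa-1)}$ for a constant $a>0$. Take $s=\tau+\ii\omega$ if $\ii\omega$ is a zero of multiplicity $\kappa$, and otherwise take $s=1/\tau$. In both cases $|\delta(s)|\lesssim\tau^\kappa$, and the conditions on $s$ hold for large $T$. Then \eqref{eq:master} gives
\[
\E\,\cR_T\ge c\sqrt{\tau T}-c'\tau^\kappa T-c'=(ca^{1/2}-c'a^\kappa)T^\alpha-c'.
\]
The coefficient of $T^\alpha$ is positive for small $a$.
\end{proof}

\subsection{A filtered gradient controller}

The agent cannot in general follow a gradient flow $\theta(t)$ exactly, but it can follow a filtered copy $\theta-h*\dot\theta$. The error adds a quadratic form with symbol $\re h(\ii\omega)$ to the regret. Near an imaginary zero of the agent, $h$ cannot be made small. The next lemma shows that the positive part of $\re h$ can, which is enough.

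\begin{lemma}\label{lem:filter}
For every $\eta>0$ there are $\eps_0\in(0,1)$ and a strictly proper $h_0\in\cS$, with $\re h_0(\ii\omega)\le0$ for all $\omega$, such that the following holds. For each $\eps\in(0,\eps_0]$ there are a strictly proper $h\in\cS$ and a matrix $\Gamma$ over $\cS$ such that, for every Lipschitz $\theta$ with $\theta(0)=0$,
\begin{equation}\label{eq:lift}
\zeta=E\theta+\Gamma*\dot\theta
\end{equation}
is a motion from $z(0)=0$ with action $x=\theta-h*\dot\theta$. Moreover,
\begin{equation}\label{eq:filter}
\begin{gathered}
\eps\|\Gamma\|_{2\eps}\le\eta,\qquad \eps\|h\|_{2\eps}\le\eta,\qquad \|h\|_{2\eps}\lesssim1,\\
\eps^2\|h-h_0\|_{2\eps}\lesssim\eps^{1/\alpha}.
\end{gathered}
\end{equation}
If $\kappa=1$ and $\delta$ has no finite zero in $\re s\ge0$, one may take $h=h_0=0$ and $\Gamma$ independent of $\eps$.
\end{lemma}
\begin{proof}
See Appendix \ref{ap:filter}.
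\end{proof}

Apply Lemma \ref{lem:filter} with a tolerance $\eta'$, put $\varrho=100\eta'$, and define
\[
\psi(x)=\frac{x-P_X(x)}{\max\{\dist(x,X),\varrho\}} .
\]
Given a signal $w(t)$, the \emph{filtered gradient controller} applies the input in \eqref{eq:lift} with
\begin{equation}\label{eq:linear}
\dot\theta=-\eps\big(w(t)+3\psi(x(t))\big),\qquad\theta(0)=0 .
\end{equation}

\begin{theorem}\label{thm:linear}
Let $\eta>0$ and let $\eta'$ be small enough. For all $\eps\in(0,\eps_0]$ and all measurable $w$ with $\|w(t)\|\le2$, the motion generated by \eqref{eq:linear} is $\eta$-close. For all $\bar x\in X$ and $T\ge0$, it satisfies
\begin{equation}\label{eq:linbound}
\eps\int_0^Tw^T(x-\bar x)\,dt\lesssim 1+\eps^{1/\alpha}T .
\end{equation}
In particular, $w=g_0$ and $\eps=\eps_0T^{-\alpha}$ give $\cR_T\lesssim T^\alpha$ for $T\ge1$.
\end{theorem}

\begin{proof}
We have $\|\dot\theta\|\le5\eps$, so $\|x-\theta\|\le5\eta'$ by \eqref{eq:filter}. Suppose that $\dist(\theta,X)\ge2\varrho$. Then $\psi(\theta)$ and $\psi(x)$ are unit vectors. Since $I-P_X$ is nonexpansive, $\|\psi(x)-\psi(\theta)\|\le\|x-\theta\|/\varrho\le1/20$. Thus
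\[
\tfrac{d}{dt}\dist(\theta,X)=\psi(\theta)^T\dot\theta\le\eps\big(2-3\cdot\tfrac{19}{20}\big)<0 .
\]
It follows that $\dist(\theta,X)\le2\varrho$ at all times. Hence $\dist(\zeta,EX)\le(200\|E\|+5)\eta'$, which is at most $\eta$ for small $\eta'$.

Write $\tilde w=w+3\psi(x)$. We have $\psi(x)^T(x-\bar x)\ge0$ and $x=\theta+\eps\,h*\tilde w$. Therefore
\begin{equation}
\eps w^T(x-\bar x)\le-\tfrac{d}{dt}\tfrac12\|\theta-\bar x\|^2+\eps^2\tilde w^T(h*\tilde w).
\end{equation}
The first term integrates to at most $D^2/2$. In the second, split $h=h_0+(h-h_0)$. Plancherel's theorem, applied to $\tilde w$ truncated at $T$, gives $\int_0^T\tilde w^T(h_0*\tilde w)\,dt\le0$. The rest contributes at most $25\eps^2\|h-h_0\|_0T\lesssim\eps^{1/\alpha}T$. This proves \eqref{eq:linbound}. The regret bound follows from $f_0(t,x(t))-f_0(t,\bar x)\le g_0(t)^T(x(t)-\bar x)$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:linear} establish \eqref{eq:alpha}. In particular, a strongly optimal admissible controller exists if and only if $\kappa=1$. The action may leave $X$ by an arbitrarily small distance. Such excursions can be counted in the hard fit by adding the constraint $\dist(x,X)\le0$.

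\section{Controlling regret and fit together}\label{sec:constrained}

We now show that constraints do not change the optimal regret and can be enforced up to a logarithmic total violation. We first bound a weighted sum of regret and hard fit, and then adapt the weight online.

Both steps use two elementary maneuvers. By controllability, there is a bounded matrix function $N(t)$, zero for $t\ge1$, such that $N(t)z_0$ is a motion that starts from the state $z_0$. For $L>2$, let $\chi(t)=\min\{t/(L-1),1\}$ and
\begin{equation}\label{eq:maneuver}
M(t)=\chi(t)E-\int_0^tN(t-\tau)E_z\,\dot\chi(\tau)\,d\tau .
\end{equation}
Differentiation shows that $M(t)\Delta$ is a motion from $z=0$ for every $\Delta\in\R^n$. Also, $M(t)=E$ for $t\ge L$, and
\begin{equation}\label{eq:manerr}
\|M(t)-\chi(t)E\|\le\|E_z\|\sup_\tau\|N(\tau)\|/(L-1).
\end{equation}
Thus $M$ displaces the agent by $\Delta$ in time $L$, and is nearly at equilibrium throughout when $L$ is large.

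\subsection{A weighted bound}

\begin{theorem}\label{thm:weighted}
For every $\eta>0$ there are $\gamma_0,c_1,c_2>0$ with the following property. For each $\gamma\in(0,\gamma_0]$ there is a controller whose motions are $\eta$-close and that satisfies, for all $T$ and all $\bar x$ feasible over $[0,T]$,
\begin{equation}\label{eq:weighted}
\gamma\,\cR_T(\bar x)+c_1\cF_T^+\le c_2\big(1+\gamma^{1/\alpha}T\big).
\end{equation}
\end{theorem}

For $\kappa=1$, take $\gamma_0=1$ and use Theorem \ref{thm:linear} with $\eps=\eps_0$ and $w=\gamma g_0+g$. Since $\varphi_t\le g(t)^T(x(t)-\bar x)$, the bound \eqref{eq:linbound} implies \eqref{eq:weighted}.

For $\kappa\ge2$ the agent reacts too slowly for this argument, and the controller has to remember the constraints it has seen. We use the gradient of a smoothed support function as a reference point. This is the expected perturbed leader of \cite{KV,ALST}. Charging its displacement to the decrease of the support function is the Steiner point argument of \cite{BKLLS,Sellke}. The additional property needed here is that the reference slows down near each face of the set, by enough that the filter does not carry the agent across the face.

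Let $\rho$ be the probability density on $\R^n$ proportional to $\exp(-\sqrt{1+\|y\|^2})$. For a measurable function $k$ of at most linear growth, put $\bar k(\theta)=\int k(y)\rho(y-\theta)\,dy$. The function $\log\rho$ is $1$-Lipschitz and has a bounded Hessian. Hence, whenever $k\ge0$,
\begin{equation}\label{eq:harnack}
\|\nabla\bar k\|\le\bar k,\quad\|\nabla^2\bar k\|\lesssim\bar k,\quad\bar k(\theta')\le e^{\|\theta'-\theta\|}\bar k(\theta).
\end{equation}
For a nonempty compact convex $K\subseteq X$, let $s_K(y)=\max_{x\in K}y^Tx$ and $\Phi_K=\bar s_K$. The function $\Phi_K$ is convex. As $\rho$ is even, $\Phi_K(\theta)\ge\theta^Tx$ for all $x\in K$. Its gradient is the smoothing of $\nabla s_K$, which lies in $K$ almost everywhere. Thus $\nabla\Phi_K\in K$ and $\|\nabla^2\Phi_K\|\le D$, and $\nabla^2\Phi_K$ is Lipschitz uniformly in $K$.

The controller is as follows. Put $\eps=\gamma$, and take $h$ and $\Gamma$ from Lemma \ref{lem:filter} with a tolerance $\eta'\le1$. Let $t_i=iL$ and $\theta(t)=-\eps\int_0^tg_0\,d\tau$. Starting from $K_0=X$, define
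\begin{equation}\label{eq:cuts}
\begin{split}
K_{i+1}=\{y\in K_i:\ &\varphi_t+g(t)^T(y-x(t))\le0\\
&\text{for all }t\in[t_i,t_{i+1})\}.
\end{split}
\end{equation}
By convexity, every action that is feasible so far belongs to this set. For $t\in[t_i,t_{i+1})$, let
\[
y(t)=\nabla\Phi_{K_i}(\theta(t)),\quad H(t)=\nabla^2\Phi_{K_i}(\theta(t)),\quad v=H\dot\theta .
\]
The reference $y$ moves with velocity $v$, where $\|v\|\le D\eps$. It jumps by $\Delta_i=y(t_i)-y(t_i^-)$ at $t_i$, with the convention $y(0^-)=0$. We pass the velocity through the filter and carry out the jumps by maneuvers:
\begin{equation}\label{eq:controller}
\zeta(t)=E\!\int_0^t\!v\,d\tau+(\Gamma*v)(t)+\sum_{t_i\le t}M(t-t_i)\Delta_i .
\end{equation}
Since $H$ varies with time, Plancherel's theorem has to be replaced by the following lemma.

\begin{lemma}\label{lem:passive}
Let $h_0$ be as in Lemma \ref{lem:filter} and let $\|g_0(t)\|\le1$. If $H(t)$ is symmetric positive semidefinite and right continuous, with total variation $\Var(H)$ on $[0,T]$, then
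\[
\int_0^Tg_0^T\big(h_0*(Hg_0)\big)\,dt\lesssim\Var(H).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{ap:passive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted} for $\kappa\ge2$]
We check the physical limits, and then bound regret and hard fit in terms of the same quantity $S$.

\emph{Physical limits.} For $t\in[t_i,t_{i+1})$, and with $M$ and $\chi$ evaluated at $t-t_i$, \eqref{eq:controller} reads
\[
\zeta=E\big(y-(1-\chi)\Delta_i\big)+\Gamma*v+(M-\chi E)\Delta_i .
\]
The point $y-(1-\chi)\Delta_i$ is within $D\eps L$ of $\chi y(t_i)+(1-\chi)y(t_i^-)\in X$. The second term has norm at most $D\eta'$, and the third is controlled by \eqref{eq:manerr} and $\|\Delta_i\|\le2D$. Choose $\eta'$ small, then $L$ large, and then $\gamma_0\le\min\{\eps_0,1/L\}$ small. The motion is then $\eta$-close. Its action is
\begin{equation}\label{eq:action}
x=y-h*v+e,\qquad\|e(t)\|\lesssim\|\Delta_i\|\ \text{ on }[t_i,t_{i+1}).
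\end{equation}

\emph{Energy.} Fix $T$ and let $I=\lfloor T/L\rfloor$. For the analysis, redefine $t_{I+1}=T$ and define $K_{I+1}$ by \eqref{eq:cuts} accordingly. For $1\le i\le I+1$, put
\[
\Psi_i=\Phi_{K_{i-1}}-\Phi_{K_i},\qquad d_i=\Psi_i(\theta(t_i)).
\]
Let $d_0=D$ and $S=\sum_{i=0}^{I+1}d_i$. Each $\Psi_i$ is the smoothing of a nonnegative function. By \eqref{eq:harnack}, for all $t$,
\begin{equation}\label{eq:psi}
\|\nabla\Psi_i(\theta(t))\|+\|\nabla^2\Psi_i(\theta(t))\|\lesssim e^{\eps|t-t_i|}d_i .
\end{equation}
In particular, $\|\Delta_i\|\lesssim d_i$ and $\Var(H)\lesssim\eps T+S$.

Consider the energy $\Phi_{K_i}(\theta)-\theta^T\bar x$. It is nonnegative because $\bar x\in K_i$. Its derivative between jumps is $-\eps g_0^T(y-\bar x)$, and it drops by $d_i$ at $t_i$ for $i\ge1$. Hence
\begin{equation}\label{eq:energy}
\eps\int_0^Tg_0^T(y-\bar x)\,dt+S\le\Phi_X(0)+D .
\end{equation}

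\emph{Regret.} By \eqref{eq:action}, $x-y=e+\eps\,h*(Hg_0)$. Splitting $h=h_0+(h-h_0)$, and using \eqref{eq:filter} and Lemma \ref{lem:passive}, we get
\[
\eps\int_0^Tg_0^T(x-y)\,dt\lesssim\eps S+\eps^{1/\alpha}T+\eps^2(\eps T+S).
\]
Here $\eps^3\le\eps^{1/\alpha}$, because $\alpha\ge1/3$. Decrease $\gamma_0$ so that the terms in $S$, with their constant, add up to at most $S/2$. Adding \eqref{eq:energy} gives
\begin{equation}\label{eq:regretS}
\eps\cR_T(\bar x)+S/2\lesssim1+\eps^{1/\alpha}T .
\end{equation}

\emph{Hard fit.} It remains to show that $\cF_T^+\lesssim S$. Fix $t\in[t_i,t_{i+1})$. Consider the reference that would have been used had $K_{i+1}$ been known from the start,
\[
y^\circ(\tau)=\nabla\Phi_{K_{i+1}}(\theta(\tau)),\qquad v^\circ=\dot y^\circ ,
\]
and put $x^\circ=y^\circ(t)-(h*v^\circ)(t)$. The affine function $\ell(y)=-\varphi_t-g(t)^T(y-x(t))$ is nonnegative on $K_{i+1}$. So $\ell\circ\nabla\Phi_{K_{i+1}}$ is the smoothing of a nonnegative function. By \eqref{eq:harnack}, for almost all $\tau\le t$,
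\[
|g(t)^Tv^\circ(\tau)|\le\eps\,\ell(y^\circ(\tau))\le\eps\,e^{\eps(t-\tau)}\ell(y^\circ(t)).
\]
It follows that
\begin{equation}
\ell(x^\circ)\ge\ell(y^\circ(t))\big(1-\eps\|h\|_{2\eps}\big)\ge0 .
\end{equation}
Since $\ell$ is $1$-Lipschitz and $\ell(x(t))=-\varphi_t$, we conclude that $\varphi_t\le\|x(t)-x^\circ\|$.

To bound this distance, note that $y(t)-y^\circ(t)=\nabla\Psi_{i+1}(\theta(t))$ and that, for $\tau\le t$,
\[
v(\tau)-v^\circ(\tau)=\sum_{j\le i+1:\ t_j>\tau}\nabla^2\Psi_j(\theta(\tau))\,\dot\theta(\tau).
\]
Each index in the sum has $t_j\le t+L$, and $\eps L\le1$. Thus \eqref{eq:action} and \eqref{eq:psi} give
\[
\varphi_t\lesssim d_i+d_{i+1}+\eps\sum_{j=1}^{i+1}d_j\int_0^{\min\{t,t_j\}}\!\!e^{\eps(t-\tau)}|h(t-\tau)|\,d\tau .
\]
Integrate over $t$. For a given $j$ and a given lag $\lambda=t-\tau$, only times $t\in[t_j-L,t_j+\lambda]$ contribute. Since $\eps(L+\lambda)\le e^{\eps\lambda}$,
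\begin{equation}\label{eq:fitS}
\cF_T^+\lesssim S+S\int_0^\infty e^{2\eps\lambda}|h(\lambda)|\,d\lambda\lesssim S .
\end{equation}
Together with \eqref{eq:regretS}, this proves \eqref{eq:weighted}.
\end{proof}

When there is no cost, the bounded fit found in \cite{PR} carries over to all agents.

\begin{corollary}
If $f_0\equiv0$, every agent has a strongly feasible admissible controller.
\end{corollary}
\begin{proof}
For $\kappa=1$ use \eqref{eq:weighted}. For $\kappa\ge2$ use \eqref{eq:energy} with $g_0=0$, followed by \eqref{eq:fitS}.
\end{proof}

\subsection{Optimal regret with logarithmic fit}

By \eqref{eq:weighted}, a large hard fit implies a negative regret. The agent can observe its hard fit, so it knows when it has gained on the benchmark and can afford a smaller weight on the cost. The rule below does this in phases. It is related to the reweighting of cost and violation in \cite{SV}, and to the loss budget used in \cite{SC}.

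\begin{theorem}\label{thm:main}
Every agent has an admissible deterministic controller, independent of $T$, such that for every horizon $T$ and every environment viable over it,
\begin{equation}
\cR_T\lesssim1+T^\alpha,\qquad\cF_T^+\lesssim\log(2+T).
\end{equation}
\end{theorem}

\begin{proof}
We first describe how to return to rest after an $\eta$-close motion. By continuity, its final state $z$ satisfies $\|z-E_zy\|\le\eta$ for some $y\in X$. The motion
\[
(E-M(t))y+N(t)(z-E_zy)
\]
takes this state to zero in time $L$. We have $(1-\chi)y\in X$. By \eqref{eq:manerr}, this motion stays in $\Omega$ if $\eta$ is small and $L$ is large. Fix such values, with $\eta$ also small enough that $\eta$-close motions stay in $\Omega$. A return adds at most a constant $c_3$ to $\cR_T(\bar x)$ and to $\cF_T^+$, because both integrands are at most $\|x(t)-\bar x\|$.

Let $b=2c_2+\gamma_0c_3$. In phase $j=0,1,\dots$, run the controller of Theorem \ref{thm:weighted} afresh with $\gamma_j=2^{-j}\gamma_0$. Stop when the hard fit of the phase reaches $3b/c_1$ or its duration reaches $\gamma_j^{-1/\alpha}$, whichever comes first. Then return to rest and start the next phase.

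Fix $T$ and a feasible $\bar x$. By \eqref{eq:weighted}, any initial part of phase $j$ and its return adds at most $2c_2/\gamma_j+c_3\le b/\gamma_j$ to the regret. If the phase is stopped by its hard fit, the phase and its return add at most
\[
(2c_2-3b)/\gamma_j+c_3\le-2b/\gamma_j .
\]
Suppose that $T$ falls in phase $J$ or its return. Let $i-1$ be the last phase before $J$ that was stopped by its duration, with $i=0$ if there is none. If $i\ge1$, then $\gamma_{i-1}^{-1/\alpha}\le T$. So $2^i\lesssim1+T^\alpha$ in both cases. Summing over phases,
\begin{equation}\label{eq:phases}
\frac{\gamma_0}{b}\cR_T(\bar x)\le\sum_{j<i}2^j-2\!\sum_{i\le j<J}\!2^j+2^J\le3\cdot2^i-2^J .
\end{equation}
This proves the regret bound. The action is bounded, so $\cR_T(\bar x)\ge-cT$, and \eqref{eq:phases} also gives $2^J\lesssim1+T$. Finally, $\cF_T^+\le(J+1)(3b/c_1+c_3)$.
\end{proof}

\subsection{Strong optimality with strong feasibility}

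Theorem \ref{thm:main} leaves a slowly growing fit. The next result shows that in four or more dimensions some growth is necessary, whatever the agent, and even if a much larger regret is tolerated. The environment draws the agent to a point and then excludes that point. A scheme of this kind is used in \cite{SC} to bound movement from below.

\begin{theorem}\label{thm:fitlower}
Let $n\ge4$ and $\beta\in[0,1)$, and let $T$ be sufficiently large. Suppose that a deterministic admissible controller has $\cR_T\le T^\beta$ in every viable environment. Then there is a viable environment with a single nonnegative constraint in which
\begin{equation}
\cF_T^+\ge c\,\big(\log T/\log\log T\big)^{(n-3)/(n+1)} .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{ap:fitlower}.
\end{proof}

The constraint is nonnegative, so the bound also holds for the fit as defined in \cite{PR}. The exponent tends to one with $n$. Hence the logarithm in Theorem \ref{thm:main} cannot be replaced by a smaller power of $\log T$ that is valid in all dimensions. The condition $n\ge4$ is also sharp.

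\begin{theorem}\label{thm:three}
Suppose that $\kappa=1$ and that $\delta$ has no finite zero in $\re s\ge0$, as is the case for $\dot x=u$. An admissible deterministic controller that is both strongly optimal and strongly feasible exists if and only if $n\le3$.
\end{theorem}
\begin{proof}
See Appendix \ref{ap:three}.
\end{proof}

The threshold has a geometric explanation. A cut of depth $d$ costs a speed limited agent a violation of order $d^2$, and a convex body admits on the order of $d^{-(n+1)/2}$ successive cuts of that depth. The product stays bounded exactly when $n\le3$.

\section{Conclusion}\label{sec:conclusion}

We determined the minimax regret of linear agents with bounded state and input in unknown convex environments. Its exponent depends only on the zeros of the agent. Bounded regret is possible exactly for agents of order one, second order dynamics raise the regret to $T^{1/3}$, and a zero in the open right half plane raises it to $\sqrt T$. In every case the optimal regret is compatible with logarithmic hard fit. For a speed limited agent, strong optimality and strong feasibility are compatible in three dimensions and not in four.

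Several questions remain. Our constants depend on the agent, including its dimension. The controller \eqref{eq:controller} stores the observed constraints and evaluates integrals over $\R^n$, and we make no claim about its computational cost. The exact power of $\log T$ in the fit is not determined. It would also be of interest to know whether the same exponents hold in the presence of disturbances, or when the model of the agent is uncertain.

\appendices

\section{Proof of Lemma \ref{lem:filter}}\label{ap:filter}

We first invert the agent. With the notation of \eqref{eq:smith}, let
\[
Q_1=V^{-1}[\operatorname{diag}(\delta_1^{-1},\dots,\delta_n^{-1})\ \ 0]^TU^{-1}.
\]
Then $GQ_1=I$, and $\delta Q_1$ has entries in $\cS$. The matrix $Q=Q_1+(I-Q_1G)(E_u-FE_z-Q_1(0))$ has the same two properties, and $Q(0)=E_u-FE_z$. Let $W$ have the blocks
\[
W_z=(sI-A_F)^{-1}BQ,\qquad W_u=FW_z+Q .
\]
Then $(sI-A)W_z=BW_u$, $CW_z=I$ and $W(0)=E$, and $\delta W$ has entries in $\cS$.

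For $q\in\cS$ with $q(0)=1$, put
\begin{equation}
h=(1-q)/s,\qquad\Gamma=(qW-E)/s .
\end{equation}
If $\Gamma$ has entries in $\cS$, the Laplace transform of \eqref{eq:lift} is $qW$ times that of $\theta$. So \eqref{eq:lift} is a motion from rest with action $q*\theta=\theta-h*\dot\theta$. It remains to choose $q$.

Under the hypothesis of the last sentence of the lemma, $q=1$ works. If $\kappa=\infty$, take $q=\delta/\delta(0)$ and $h_0=0$. In both cases $h$ and $\Gamma$ are fixed and stable, and \eqref{eq:filter} holds for small $\eps$.

Now let $\kappa<\infty$. Denote the imaginary zeros of $\delta$ by $\pm\ii\omega_j$, with distinct $\omega_j>0$ and multiplicities $\nu_j$. Let $\nu_\infty\ge1$ be the multiplicity at infinity. Define
\begin{equation}
q_0(s)=c_0\Big(1+\frac1{s+1}+\sum_j\frac1{s^2+\omega_j^2}\Big)^{-1},
\end{equation}
where $c_0>0$ makes $q_0(0)=1$. The function
\[
\frac{c_0s}{q_0(s)}=s+\frac s{s+1}+\sum_j\frac s{s^2+\omega_j^2}
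\]
has positive real part for $\re s\ge0$, except at $0$ and $\pm\ii\omega_j$. Thus $q_0\in\cS$, it vanishes at each $\pm\ii\omega_j$, and $\re(q_0/s)\ge0$ on the imaginary axis away from zero. Consequently $h_0=(1-q_0)/s$ is strictly proper, belongs to $\cS$, and satisfies $\re h_0(\ii\omega)\le0$.

For small $\sigma>0$, define a low pass filter and notch filters by
\[
b_\infty=\frac1{1+\sigma s},\qquad b_j=\frac{s^2+\omega_j^2}{s^2+2\sigma s+\omega_j^2},
\]
and let
\begin{equation}
q=q_0\,b_\infty^{\nu_\infty-1}\prod_jb_j^{\nu_j-1}.
\end{equation}
In the following estimates all norms are $\|\cdot\|_{\sigma/2}$, and constants depend on neither $\sigma$ nor $\eta$. A fixed stable transfer function has bounded norm for small $\sigma$.

The impulse response of $b_\infty$ is $e^{-t/\sigma}/\sigma$, and $sb_\infty=(1-b_\infty)/\sigma$. The poles of $b_j$ have real part $-\sigma$ and stay apart. So a fixed polynomial of degree at most one, divided by the denominator of $b_j$, has impulse response $O(e^{-\sigma t})$. Since $b_j=1-2\sigma s/(s^2+2\sigma s+\omega_j^2)$, we obtain
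\begin{equation}\label{eq:blocks}
\|b_\infty\|+\|b_j\|\lesssim1,\qquad\|sb_\infty\|+\Big\|\frac{b_j}{s\pm\ii\omega_j}\Big\|\lesssim\frac1\sigma .
\end{equation}
Next,
\[
\frac{q_0}s(1-b_\infty)=\sigma q_0b_\infty,\qquad\frac{q_0}s(1-b_j)=2\sigma\frac{q_0}{s^2+\omega_j^2}\,b_j .
\]
Both have norm $O(\sigma)$, because $q_0/(s^2+\omega_j^2)\in\cS$. Expanding $h-h_0=(q_0-q)/s$ as a telescoping sum over the factors of $q$ gives
\begin{equation}\label{eq:hclose}
\|h-h_0\|\lesssim\sigma,\qquad\|h\|\lesssim1 .
\end{equation}

Finally, write $\Gamma=q(W-E)/s-hE$. By partial fractions, $(W-E)/s$ is a fixed matrix over $\cS$ plus constant multiples of $s^l$ with $1\le l\le\nu_\infty-1$ and of $(s\pm\ii\omega_j)^{-l}$ with $1\le l\le\nu_j$. By \eqref{eq:blocks}, $\|qs^l\|\lesssim\sigma^{-l}$. Also $\|q(s\pm\ii\omega_j)^{-l}\|\lesssim\sigma^{1-l}$, because $q_0$ cancels one power. Hence $\Gamma$ has entries in $\cS$ and
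\begin{equation}
\|\Gamma\|\lesssim\sigma^{1-\kappa}.
\end{equation}

If $\kappa=1$, then $q=q_0$ and $h=h_0$, and \eqref{eq:filter} holds for small $\eps$. If $\kappa\ge2$, take $\sigma=\Lambda\eps^{1/(\kappa-1)}$ with $\Lambda\ge4$. Then $\sigma/2\ge2\eps$ and $\eps\|\Gamma\|_{2\eps}\lesssim\Lambda^{1-\kappa}$. Choose $\Lambda$ so that $\eps\|\Gamma\|_{2\eps}\le\eta$, and then choose $\eps_0$ small. The other bounds in \eqref{eq:filter} follow from \eqref{eq:hclose} and $1/\alpha=2+1/(\kappa-1)$. \hfill$\square$

\section{Proof of Lemma \ref{lem:passive}}\label{ap:passive}

Assume that $h_0\ne0$. For every lag $\lambda\in[0,T]$ we have $\int_\lambda^T\|H(t)-H(t-\lambda)\|\,dt\le\lambda\Var(H)$. So replacing $h_0*(Hg_0)$ by $H(h_0*g_0)$ changes the integral by at most $\Var(H)\int_0^\infty\lambda|h_0(\lambda)|\,d\lambda$.

The function $-h_0$ is stable, strictly proper and positive real. Let $(A_0,B_0,C_0)$ be a minimal realization of it. The positive real lemma \cite[Lemma 6.2]{Khalil} provides a matrix $\Pi\succ0$ with $A_0^T\Pi+\Pi A_0\preceq0$ and $\Pi B_0=C_0^T$. Let the matrix $\Xi$ solve $\dot\Xi=A_0\Xi+B_0g_0^T$ with $\Xi(0)=0$. It is bounded, and $\Xi^TC_0^T=-h_0*g_0$. The matrix $\Sigma=\Xi^T\Pi\,\Xi/2$ is bounded and positive semidefinite. Since $H\succeq0$,
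\[
\tr(H\dot\Sigma)\le g_0^TH\,\Xi^TC_0^T=-g_0^TH(h_0*g_0).
\]
Integration by parts gives
\[
\int_0^T\!g_0^TH(h_0*g_0)\,dt\le-\tr\big(H(T)\Sigma(T)\big)+\int_0^T\!\tr(\Sigma\,dH).
\]
The first term on the right is nonpositive, and the second is at most $c\Var(H)$. \hfill$\square$

\section{Proof of Theorem \ref{thm:fitlower}}\label{ap:fitlower}

Let $d>0$ be small. A maximal $2\sqrt{d/r}$-separated subset of the unit sphere has at least $cd^{-(n-1)/2}$ elements, and distinct elements $a,a'$ satisfy $a^Ta'\le1-2d/r$. Place a scaled copy of this set on each of the spheres of radii $r,r-d,r-2d,\dots$ that are at least $r/2$. List the points in order of decreasing radius. We obtain points $p_1,\dots,p_J\in X$, with $J\asymp d^{-(n+1)/2}$, whose directions $a_i=p_i/\|p_i\|$ satisfy
\begin{equation}\label{eq:points}
a_i^Tp_j\le a_i^Tp_i-d\qquad\text{for all }j>i .
\end{equation}

The environment has stages $i=1,\dots,J-1$. Stage $i$ starts at time $S_i$, with $S_1=0$. It begins with $f_0=-a_i^Tx$ and $f_1=0$, which last until the first time that $a_i^Tx(t)\ge a_i^Tp_i-d/2$. For the following unit of time,
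\[
f_0=0,\qquad f_1=\max\{a_i^T(x-p_i)+d,\,0\}.
\]
After the last stage both functions are zero. The controller is deterministic and causal, so this defines an environment that can be fixed in advance. By \eqref{eq:points}, $p_i$ is feasible for all stages before the $i$th, and $p_J$ is feasible throughout. In each stage the constraint starts with value at least $d/2$ at the location of the agent. As the speed is bounded, the stage adds at least $cd^2$ to the hard fit.

We check that the stages end by time $T$. Suppose that the first part of stage $i$ lasts for at least a time $\tau$, where $S_i+\tau\le T$. Consider the environment that agrees with ours up to $S_i+\tau$ and is zero afterwards. In it, $p_i$ is feasible and $\cR_T(p_i)\ge\tau d/2-cS_i$. Therefore $\tau\le2(T^\beta+cS_i)/d$. By induction, $S_{i+1}\le(c'/d)^iT^\beta$ as long as the right hand side is at most $T$. All stages are thus completed if
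\[
J\log(c'/d)\le(1-\beta)\log T .
\]
This holds when $d^{-(n+1)/2}$ is a small constant times $\log T/\log\log T$. Then $\cF_T^+\ge c(J-1)d^2\asymp d^{-(n-3)/2}$, which is the claimed bound. \hfill$\square$

\section{Proof of Theorem \ref{thm:three}}\label{ap:three}

Necessity follows from Theorem \ref{thm:fitlower} with $\beta=1/2$. Let $n\le3$. By the last sentence of Lemma \ref{lem:filter}, the agent can follow any Lipschitz path $x(t)$ from the origin exactly, with $\zeta=Ex+\Gamma*\dot x$.

Fix a small $\eps\le1/4$. Time is divided into slots $[t_i,t_{i+1})$, $i\ge1$, with $t_1=0$. The sets $K_i$ are updated by \eqref{eq:cuts} from $K_1=X$. At time $t_i$, let
\[
p_i=P_{K_i}(x(t_i)),\quad e_i=\|x(t_i)-p_i\|,\quad l_i=\max\{e_i,\eps/i\}.
\]
Let $\psi_i=(x(t_i)-p_i)/e_i$, or zero if $e_i=0$. The slot has length $l_i/\eps\ge1/i$, so $t_i\to\infty$. During the slot,
\begin{equation}
\dot x=-\eps\psi_i-\eps^2g_0(t).
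\end{equation}
The first term moves the agent along the segment to $p_i$ and ends within $\eps/i$ of $p_i$. The second displaces it by at most $\eps l_i$. Therefore
\begin{equation}\label{eq:slot}
\|x(t_{i+1})-p_i\|\le\eps e_i+2\eps/i .
\end{equation}
It follows that $e_{i+1}\le e_i/4+1+2D$, so the $e_i$ are bounded uniformly in $\eps$. By \eqref{eq:slot} and convexity, the path stays within $O(\eps)$ of $X$, and its speed is at most $2\eps$. The controller is thus admissible for small $\eps$. From now on $\eps$ is fixed.

Fix $T$, and for the analysis end the last slot at $T$. Let $d_i$ be the Hausdorff distance between $K_i$ and $K_{i+1}$. We bound $\sum d_i^2$ by a cap argument in the style of \cite{Dudley}; a related planar argument appears in \cite{BMV}. Let $\mathbb{B}$ be the unit ball. There are $p\in K_i$ and a unit vector $a$ such that $a^Ty\le a^Tp-d_i$ on $K_{i+1}$. The cap
\[
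\{y\in p+\mathbb{B}:\ a^Ty>a^Tp+1-d_i\}
\]
lies in $K_i+\mathbb{B}$ and is disjoint from $K_{i+1}+\mathbb{B}$. Its volume is at least $c\min\{d_i,1\}^{(n+1)/2}\ge c'd_i^2$, since $n\le3$ and $d_i\le2D$. The caps for different $i$ are disjoint subsets of $X+\mathbb{B}$, so $\sum d_i^2\lesssim1$.

For completed slots, \eqref{eq:slot} gives $e_{i+1}\le e_i/4+1/i+d_i$, and $e_1=0$. Hence $\sum e_i^2\lesssim1$ and $\sum l_i^2\lesssim1$.

In slot $i$ we have $\|x(t)-x(t_i)\|\le2l_i$. By \eqref{eq:cuts}, $\varphi_t\le\dist(x(t),K_{i+1})\le3l_i+d_i$. Thus
\[
\cF_T^+\le\sum_il_i(3l_i+d_i)/\eps\lesssim1 .
\]
A feasible $\bar x$ lies in $K_i$, so $\psi_i^T(x(t_i)-\bar x)\ge0$ and $\psi_i^T(x(t)-\bar x)\ge-2l_i$ in slot $i$. Integrating the derivative of $\|x-\bar x\|^2/2$ gives
\[
\eps^2\cR_T(\bar x)\le D^2/2+2\sum_il_i^2\lesssim1 .
\]
Both bounds are independent of $T$ and of the environment. \hfill$\square$

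\end{document}
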